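# One boundary layer suffices: a short proof for supercritical reaction–diffusion equations with nonlinear boundary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the heat equation with interior absorption of order $p$ and boundary flux of order $q$, where $p+1>2q$. Rodríguez-Bernal and Vidal-López proved that solutions with supercritical $L^r$ data approach a global attractor bounded by two extremal equilibria. We give a short proof based on the single function $\exp(-\operatorname{dist}(x,\partial\Omega)/\sqrt t)$. It does not use the subcritical theory. It also gives uniqueness for sign-changing data, a globally Lipschitz semigroup on every $L^r$ including $L^1$, and attraction that is uniform over all initial data.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain with boundary $\Gamma$ and outer normal $\nu$. Consider

$$
u_t-\Delta u+f(u)=0\ \text{ in }\Omega,\qquad \partial_\nu u=g(u)\ \text{ on }\Gamma,\qquad u(0)=u_0. \tag{1}
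$$

We assume that $f,g\in C^1(\mathbb R)$ and that, for some $c,L>0$ and $p,q>1$,

$$
f'(s)\ge c|s|^{p-1}-L,\qquad g'(s)\le L(1+|s|^{q-1}),\qquad p+1>2q. \tag{H}
$$

We write $L^r=L^r(\Omega)$, with norm $\|\cdot\|_r$. A space $X$ is called *admissible* if it is one of

$$
C^\beta(\overline\Omega)\quad(0\le\beta<1),\qquad H^\alpha_s(\Omega)\quad(1\le s<\infty,\ 0\le\alpha<1+1/s),
$$

where $H^\alpha_s$ is the Bessel potential space.

### Previous results

Chipot, Fila and Quittner [8] identified $p+1=2q$ as the threshold between boundedness and blow-up for power nonlinearities on intervals and balls. For general domains, Rodríguez-Bernal and Tajdine [11] proved dissipativity in a subcritical $H^1$ setting when $p+1>2q$, and blow-up when $p+1<2q$. Related boundedness results are in [2, 3].

In $L^r$ the critical exponent is $r_0=N(p-1)/2$. For $r\ge r_0$, local well-posedness is due to Arrieta, Carvalho and Rodríguez-Bernal [4], and the attractor was constructed by Rodríguez-Bernal [10].

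The supercritical range $1<r<r_0$ was treated by Rodríguez-Bernal and Vidal-López [13], under (H) together with matching bounds on $f'$ from above and on $g'$ from below. They replace $g$ by globally Lipschitz truncations $g_K$, and call any subsequential limit of the resulting solutions a solution of (1). Their main theorem [13, Theorem 4.1] states the following.

1. A compact invariant set $\mathcal A$ attracts, in every admissible norm, the solutions starting in any bounded subset of $L^r$. There is an absorbing set in these norms. The set $\mathcal A$ is the unstable set of the nonempty set of equilibria, and it equals the subcritical attractor.
2. There are minimal and maximal equilibria in $\mathcal A$. They bound all solutions asymptotically, uniformly in $x$ and on bounded sets of data. They are stable from below and from above, respectively.

Uniqueness is obtained in [13] only for solutions of one sign, and the initial datum is shown to be attained in $L^\sigma_{\rm loc}(\Omega)$ for $\sigma<r$. I know of no simpler proof of this theorem in the literature. Numbering and comparisons refer to the arXiv text of [13]; I have seen only the abstract of the journal version.

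### Results

We say that $w_t-\Delta w=F$, $\partial_\nu w=G$ holds *weakly* on $(a,b)$ if $F$ and $G$ are square integrable, $w\in L^2(a,b;H^1)\cap H^1(a,b;(H^1)^*)$, and for almost every $t$

$$
\langle w_t,\zeta\rangle+\int_\Omega\nabla w\cdot\nabla\zeta=\int_\Omega F\zeta+\int_\Gamma G\zeta\qquad(\zeta\in H^1(\Omega)).
$$

A *solution* of (1) is a function $u\in C([0,\infty);L^1)$ with $u(0)=u_0$ that is bounded and satisfies (1) weakly on every $(a,b)$ with $0<a<b<\infty$. No rate of growth is imposed as $t\to0$.

Put

$$
\kappa=\frac1{p-1},\qquad \theta=\frac{q-1}{p-1}.
$$

The balance condition $p+1>2q$ says exactly that $\theta<1/2$.

**Theorem 1.** *Assume (H). For each $u_0\in L^1$, problem (1) has a unique solution $u(t)=T(t)u_0$. If $u_0\in L^r$ with $1\le r<\infty$, then $u\in C([0,\infty);L^r)$. There are constants $M,C\ge1$ such that, for all $u_0,v_0\in L^1$, $t>0$ and $1\le r\le\infty$,*

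$$
\|T(t)u_0\|_\infty\le M\max\{1,t^{-\kappa}\}, \tag{2}
$$

$$
\|(T(t)u_0-T(t)v_0)^+\|_r\le C^{1+t}\,\|(u_0-v_0)^+\|_r. \tag{3}
$$

Thus $T$ is an order-preserving semigroup of Lipschitz maps. Let $E$ be its set of equilibria. The unstable set $W^u(E)$ is the union of the complete orbits $(z(t))_{t\in\mathbb R}$ with $\operatorname{dist}(z(t),E)\to0$ as $t\to-\infty$. We shall see that the choice of admissible norm here is immaterial.

**Theorem 2.** *Assume (H).*

*(i) There is a set, compact in every admissible $X$, that contains $T(t)L^1$ for all $t\ge1$. There is also a set $\mathcal A$, compact in every admissible $X$, such that $T(t)\mathcal A=\mathcal A$ for $t\ge0$ and*

$$
\lim_{t\to\infty}\ \sup_{u_0\in L^1}\operatorname{dist}_X(T(t)u_0,\mathcal A)=0. \tag{4}
$$

*It is the global attractor and the maximal compact invariant set in every $L^r$, $1\le r<\infty$. Moreover $E\neq\emptyset$ and $\mathcal A=W^u(E)$.*

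*(ii) There are equilibria $\varphi_{\min},\varphi_{\max}\in\mathcal A$ with $\varphi_{\min}\le\varphi\le\varphi_{\max}$ for all $\varphi\in\mathcal A$, and in particular for all $\varphi\in E$. There is a function $\omega(t)$, tending to $0$ as $t\to\infty$, such that*

$$
\varphi_{\min}-\omega(t)\le T(t)u_0\le\varphi_{\max}+\omega(t)\quad\text{on }\overline\Omega\qquad(u_0\in L^1,\ t\ge1). \tag{5}
$$

*The equilibrium $\varphi_{\max}$ is globally asymptotically stable from above. That is, for $u_0\ge\varphi_{\max}$ we have $T(t)u_0\ge\varphi_{\max}$ and $T(t)u_0\to\varphi_{\max}$ in every admissible $X$. For such data and each $1\le r\le\infty$,*

$$
\sup_{t\ge0}\|T(t)u_0-\varphi_{\max}\|_r\to0\quad\text{as }\|u_0-\varphi_{\max}\|_r\to0.
$$

*The same holds for $\varphi_{\min}$ from below.*

Section 6 shows that the solutions defined in [13] are exactly the functions $T(t)u_0$. Hence Theorem 2 contains all of [13, Theorem 4.1].

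### What is new

The proof in [13] rests on the local theory of [4], the attractor theorem of [10] and the extremal equilibrium theorem of [12]. To these it adds a two-stage approximation, $L^\sigma$ energy estimates, comparison with auxiliary nonlinear problems, a diagonal extraction, and a localization argument at $t=0$.

Here the analysis reduces to two computations with one boundary layer of width $\sqrt t$. Its normal derivative is $t^{-1/2}$. Absorption limits solutions to size $t^{-\kappa}$, and at that size the flux acts like a Robin coefficient $t^{-\theta}$. Since $\theta<1/2$, the layer dominates the flux. Used as a barrier, it gives (2). Used as a weight, it gives (3). The subcritical attractor is obtained along the way, and $r_0$ plays no role.

The conclusions go beyond [13] in giving uniqueness and Lipschitz dependence for all data, continuity at $t=0$ in $L^r(\Omega)$, the endpoint $r=1$, and convergence of the whole family of truncations.

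Several ingredients are classical. Supersolutions are a standard way to bound solutions of such problems; see [2, 3, 8]. Lemma 3 uses Kato's inequality and a level-set argument familiar from Bénilan and Crandall [5]. Using a smoothing estimate to control the equation for a difference is in the spirit of Brezis and Cazenave [7]. Extension by density is used for almost monotone nonlinearities in [13, 14]. Section 5 follows the usual arguments for gradient systems [9] and monotone semigroups [12], which we give in full.

## 2. Standard tools

We use the Sobolev and Rellich embeddings, the trace inequality

$$
\|\zeta\|_{L^m(\Gamma)}\le C_m\|\zeta\|_m^{1-1/m}\|\zeta\|_{W^{1,m}}^{1/m}\qquad(1<m<\infty), \tag{6}
$$

and the following two facts. Neither involves superlinear terms.

**(S1) Globally Lipschitz problems.** If $f,g$ are globally Lipschitz and $u_0\in L^2$, there is $u\in C([0,\infty);L^2)$ with $u(0)=u_0$ that satisfies (1) weakly on every $(0,b)$. It obeys

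$$
J(u(b))+\int_a^b\|u_t\|_2^2\,dt=J(u(a))\qquad(0<a<b), \tag{7}
$$

where

$$
J(u)=\frac12\int_\Omega|\nabla u|^2+\int_\Omega\int_0^uf(s)\,ds-\int_\Gamma\int_0^ug(s)\,ds.
$$

Indeed, by (6) the functional $J+\lambda\|\cdot\|_2^2$ is convex, continuous and coercive on $H^1$ for large $\lambda$. So (S1) is the existence theorem for Lipschitz perturbations of convex gradient flows in $L^2$ [6, Chapter III].

**(S2) The linear Neumann problem** (see [1]). The Neumann heat semigroup $S(t)$ satisfies

$$
\|S(t)\|_{L^s\to H^\alpha_s}\le C_{\alpha,s}\,t^{-\alpha/2}\qquad(0<t\le1,\ 1<s<\infty,\ 0\le\alpha\le2).
$$

For bounded $w(a),F,G$, the problem $w_t-\Delta w=F$, $\partial_\nu w=G$ has a unique weak solution. It is given by

$$
w(b)=S(b-a)w(a)+\int_a^b\big[S(b-t)F(t)+S_\Gamma(b-t)G(t)\big]\,dt, \tag{8}
$$

where $S_\Gamma(t)$ is the adjoint of $\zeta\mapsto (S(t)\zeta)|_\Gamma$.

## 3. The boundary layer

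Fix a nonnegative $d\in C^2(\overline\Omega)$ that equals $\operatorname{dist}(x,\Gamma)$ near $\Gamma$, and set

$$
h(x,t)=e^{-d(x)/\sqrt t}\qquad(0<t\le1).
$$

Then

$$
h_t=\frac1{2t}\,\frac d{\sqrt t}\,h,\qquad \nabla h=-\frac{\nabla d}{\sqrt t}\,h,\qquad \Delta h=\Big(\frac{|\nabla d|^2}t-\frac{\Delta d}{\sqrt t}\Big)h.
$$

Since $\xi e^{-\xi}\le1$ for $\xi\ge0$, there is $D=D(\Omega)$ such that

$$
0<h\le1,\qquad |h_t|+|\Delta h|+|\nabla h|^2\le \frac Dt,\qquad \partial_\nu h=t^{-1/2}\ \text{ on }\Gamma. \tag{9}
$$

**Lemma 3 (the layer as a weight).** *Let $B>0$ and $0<b\le1$. Suppose $w\in C([0,b];L^1)$ satisfies $w_t-\Delta w=F$, $\partial_\nu w=G$ weakly on $(a,b)$ for every $a\in(0,b)$, with*

$$
F\le Bw\quad\text{and}\quad G\le Bt^{-\theta}w\qquad\text{wherever }w>0. \tag{10}
$$

*Then $\|w^+(t)\|_r\le C\|w^+(0)\|_r$ for $0\le t\le b$ and $1\le r\le\infty$, where $C\geq 1$ depends only on $B,\theta,\Omega$.*

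*Proof.* Let $\eta=\frac12-\theta>0$ and $\rho=\exp(Bt^\eta h)$. Then

$$
\frac{\rho_t}\rho=B\eta t^{\eta-1}h+Bt^\eta h_t,\qquad \frac{\Delta\rho}\rho=Bt^\eta\Delta h+B^2t^{2\eta}|\nabla h|^2.
$$

By (9), there is $\mu>0$ with $|\rho_t|+|\Delta\rho|+B\rho\le\mu\eta t^{\eta-1}\rho$. Hence the functions $\rho_\pm=e^{\pm\mu t^\eta}\rho$ satisfy

$$
\pm\partial_t\rho_\pm-\Delta\rho_\pm\ge B\rho_\pm,\qquad \partial_\nu\rho_\pm=Bt^{-\theta}\rho_\pm. \tag{11}
$$

They tend to $1$ uniformly as $t\to0$, and $C^{-1}\le\rho_\pm\le C$ with $C=e^{\mu+B}$.

Fix $k\ge0$ and put $z=w-k\rho_+$. Since $z>0$ implies $w>0$, (11) shows that $z$ also satisfies (10), with its own right-hand sides $\widetilde F,\widetilde G$.

Given $\varepsilon>0$, take a smooth convex $j$ with $j=0$ on $(-\infty,0]$ and $j'=1$ on $[\varepsilon,\infty)$. Then

$$
j(s)\le sj'(s)\le s^+\le j(s)+\varepsilon.
$$

Test the equation for $z$ with $\rho_-j'(z)$. The chain rule in time holds by density of smooth functions. Dropping the term $-\int_\Omega\rho_-j''(z)|\nabla z|^2$, integrating by parts once more, and using (10) and (11), we obtain

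$$
\begin{aligned}
\frac d{dt}\int_\Omega\rho_-j(z)
&\le\int_\Omega\big[(\partial_t\rho_-+\Delta\rho_-)j(z)+\rho_-j'(z)\widetilde F\big]
+\int_\Gamma\big[\rho_-j'(z)\widetilde G-j(z)\partial_\nu\rho_-\big]\\
&\le B\int_\Omega\rho_-\big(zj'(z)-j(z)\big)+Bt^{-\theta}\int_\Gamma\rho_-\big(zj'(z)-j(z)\big)\\
&\le \varepsilon BC\big(|\Omega|+t^{-\theta}|\Gamma|\big).
\end{aligned}
$$

Integrate over $(a,t)$, let $\varepsilon\to0$, and then let $a\to0$. Since $\rho_-z^+\ge(C^{-1}w-k)^+$, this gives

$$
\int_\Omega\big(C^{-1}w(t)-k\big)^+\le\int_\Omega\big(w(0)-k\big)^+\qquad(k\ge0).
$$

For $r=1$ take $k=0$. For $r=\infty$ take $k=\|w^+(0)\|_\infty$, if this is finite. For $1<r<\infty$ integrate in $k$, using

$$
(s^+)^r=r(r-1)\int_0^\infty(s-k)^+k^{r-2}\,dk.\qquad\blacksquare
$$

Lemma 3 contains the *comparison principle*. Suppose $u$ satisfies (1) on $[0,b]$ and $V$ is a classical supersolution there, meaning $V_t-\Delta V+f(V)\ge0$ and $\partial_\nu V\ge g(V)$. If $f,g$ are Lipschitz on an interval containing the values of $u$ and $V$, then $u-V$ satisfies (10). So $u(0)\le V(0)$ implies $u\le V$. Subsolutions are treated in the same way.

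Next, integrating (H) gives constants $c_1,c_2,s_0>0$ such that

$$
\pm f(\pm s)\ge c_1s^p,\qquad \pm g(\pm s)\le c_2s^q\qquad(s\ge s_0). \tag{12}
$$

**Lemma 4 (the layer as a barrier).** *There are $A\ge1$ and $\tau\in(0,1]$, depending only on $\Omega,p,q$ and the constants in (12), such that*

$$
U=At^{-\kappa}(1+h)
$$

*is a supersolution and $-U$ is a subsolution for $0<t\le\tau$.*

*Proof.* Take $A\ge\max\{1,s_0\}$ and write $y=At^{-\kappa}$, so that $s_0\le y\le U\le2y$. We have $y^{p-1}=A^{p-1}/t$ and $y^{q-1}=A^{q-1}t^{-\theta}$. By (9) and (12),

$$
U_t-\Delta U+f(U)\ge\frac yt\big(c_1A^{p-1}-2\kappa-D\big),
$$

$$
\partial_\nu U-g(U)\ge\frac y{\sqrt t}\big(1-2^qc_2A^{q-1}t^{1/2-\theta}\big).
$$

Choose $A$ so large that the first bracket is nonnegative. Then choose $\tau$ so small that the second is nonnegative for $t\le\tau$. The same estimates hold with $-f(-U)$ and $-g(-U)$ in place of $f(U)$ and $g(U)$, which proves the claim for $-U$. $\blacksquare$

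## 4. Proof of Theorem 1

**Step 1: every solution satisfies (2).** Fix $t>0$ and $0<\sigma<\min\{t,\tau\}$. By definition, $u$ is bounded on $[t-\sigma,t]$. Choose $0<\delta\le\tau-\sigma$ with $A\delta^{-\kappa}\ge\|u(t-\sigma)\|_\infty$. Comparing $u(t-\sigma+\cdot)$ with $\pm U(\delta+\cdot)$ on $[0,\sigma]$ gives

$$
|u(t)|\le U(\delta+\sigma)\le 2A\sigma^{-\kappa}.
$$

Letting $\sigma\uparrow\min\{t,\tau\}$ proves (2) with $M=2A\tau^{-\kappa}$.

**Step 2: any two solutions satisfy (3).** Let $u,v$ be solutions and $w=u-v$. For $0<t\le1$, both solutions, and hence their traces, are bounded by $Mt^{-\kappa}$. Wherever $w>0$, (H) therefore gives

$$
f(v)-f(u)\le Lw,\qquad g(u)-g(v)\le L(1+M^{q-1})\,t^{-\theta}w.
$$

Lemma 3 yields $\|w^+(t)\|_r\le C\|w^+(0)\|_r$ for $t\le1$. Forward time translates of solutions are solutions, so iteration proves (3). Exchanging $u$ and $v$, we also get

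$$
\|u(t)-v(t)\|_r\le C^{1+t}\|u_0-v_0\|_r. \tag{13}
$$

In particular, solutions are unique.

**Step 3: existence for bounded data.** Let $u_0\in L^\infty$. Choose $0<\delta\le\tau/2$ with $A\delta^{-\kappa}\ge\|u_0\|_\infty$, and put $R=2A\delta^{-\kappa}$. Keep $f,g$ unchanged on $[-R,R]$ and extend them continuously by constants outside. Let $u$ be the function given by (S1) for this modified problem.

On $[0,\tau/2]$ the barriers $\pm U(\delta+\cdot)$ take values in $[-R,R]$, so they are also barriers for the modified problem. By comparison, $|u|\le R$ there. Hence $u$ satisfies the original problem on $[0,\tau/2]$.

The time $\tau/2$ does not depend on $u_0$, so repeating the construction gives a global solution. It is continuous in $L^2$ and, in view of (2), bounded on $\Omega\times[0,\infty)$. It is therefore continuous in every $L^r$ with $r<\infty$.

**Step 4: existence for general data.** Let $u_0\in L^r$ with $1\le r<\infty$, and take bounded $u_0^n\to u_0$ in $L^r$. By (13), the solutions $u^n$ converge in $C([0,b];L^r)$, for every $b$, to a function $u$ with $u(0)=u_0$. For $a>0$, (2) shows that $u(a)\in L^\infty$. By (13) again,

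$$
u(a+t)=\lim_nT(t)u^n(a)=T(t)u(a).
$$

So after any positive time $u$ is one of the solutions of Step 3. Hence $u$ is a solution. $\blacksquare$

By uniqueness, any solution is given by (S1), as in Step 3, on each interval $[a,a+\tau/2]$ with $a>0$. Thus **every solution satisfies the energy identity (7)**.

## 5. Proof of Theorem 2

For $t>0$, let $Y_t$ be the closure of $T(t)L^1$ in $L^1$. These sets decrease as $t$ increases.

**Lemma 5.** *Each $Y_t$ is compact in every admissible $X$, and the topologies of $X$ and $L^1$ agree on it.*

*Proof.* We may assume $t\le1$. Let $1<s<\infty$ and $0\le\alpha<1+1/s$. By (6) with $m=s/(s-1)$, (S2) and duality,

$$
\|S_\Gamma(\sigma)\|_{L^s(\Gamma)\to L^s}\le C'\sigma^{-(1-1/s)/2}\qquad(0<\sigma\le1).
$$

Since $S_\Gamma(\sigma)=S(\sigma/2)S_\Gamma(\sigma/2)$, it follows that

$$
\|S_\Gamma(\sigma)\|_{L^s(\Gamma)\to H^\alpha_s}\le C''\sigma^{-(\alpha+1-1/s)/2}.
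$$

This is integrable at $\sigma=0$, and so is $\sigma^{-\alpha/2}$.

On $[t/2,t]$, (2) bounds $u$, $f(u)$ and $g(u)$ independently of $u_0$. Formula (8) on that interval shows that $T(t)L^1$ is bounded in $H^\alpha_s$.

For every admissible $X$, one of these spaces embeds compactly in $X$. For $C^\beta$, use $H^1_s$ with $s$ large. For a Bessel space, increase $\alpha$ slightly, and also increase $s$ slightly if $s=1$. So the closure of $T(t)L^1$ in $X$ is compact. Its continuous injection into $L^1$ is then a homeomorphism onto a closed set, which must be $Y_t$. $\blacksquare$

**The attractor.** The set $Y_1$ is the absorbing set claimed in (i). Define

$$
\mathcal A=\bigcap_{t>0}Y_t.
$$

This is a decreasing intersection of nonempty compact sets. So it is nonempty and compact, and each of its $X$-neighbourhoods contains $Y_t$ for large $t$. This proves (4).

By continuity and compactness, $T(\sigma)Y_t=Y_{t+\sigma}$. A continuous map commutes with decreasing intersections of compact sets, so $T(\sigma)\mathcal A=\mathcal A$.

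Any set $Z$ with $T(t)Z=Z$ for all $t$ lies in every $Y_t$, and hence in $\mathcal A$. Thus $\mathcal A$ is the global attractor and the maximal compact invariant set in each $L^r$. It also contains every complete orbit, so $E\subset W^u(E)\subset\mathcal A$.

**The inclusion $\mathcal A\subset W^u(E)$.** By invariance, each point of $\mathcal A$ lies on a complete orbit $z$ in $\mathcal A$. The energy $J$ is continuous on $\mathcal A$, because $H^1$ and $C(\overline\Omega)$ are admissible. By (7), $J(z(t))$ is monotone, so it has a finite limit $\ell$ as $t\to-\infty$.

If $t_n\to-\infty$ and $z(t_n)\to\varphi$, then

$$
J(T(\sigma)\varphi)=\lim_nJ(z(t_n+\sigma))=\ell\qquad(\sigma\ge0).
$$

By (7), $\varphi\in E$. Compactness now gives $\operatorname{dist}_X(z(t),E)\to0$ as $t\to-\infty$. This proves (i).

**Extremal equilibria.** Regard $M$ as a constant initial datum. By (2), every element of $\mathcal A$ is at most $M$. Since $T(t)$ preserves order and $T(t)\mathcal A=\mathcal A$,

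$$
\varphi\le T(t)M\qquad(\varphi\in\mathcal A,\ t\ge0).
$$

Every limit point of $T(t)M$ as $t\to\infty$ lies in $\mathcal A$, and is therefore the greatest element of $\mathcal A$. So there is exactly one limit point $\varphi_{\max}$, and $T(t)M\to\varphi_{\max}$ in every admissible $X$. It is an equilibrium, since

$$
T(\sigma)\varphi_{\max}=\lim_{t\to\infty}T(t+\sigma)M=\varphi_{\max}.
$$

In the same way, $T(t)(-M)$ converges to an equilibrium $\varphi_{\min}$, the least element of $\mathcal A$.

For every $u_0\in L^1$ we have $|T(1)u_0|\le M$. Hence

$$
T(t-1)(-M)\le T(t)u_0\le T(t-1)M\qquad(t\ge1).
$$

The outer terms converge uniformly and do not depend on $u_0$. This proves (5).

**Stability.** If $u_0\ge\varphi_{\max}$, order preservation and (5) give

$$
0\le T(t)u_0-\varphi_{\max}\le\omega(t)\qquad(t\ge1).
$$

By Lemma 5, $T(t)u_0\to\varphi_{\max}$ in every admissible $X$.

Given $\varepsilon>0$, choose $t_*\ge1$ such that $|\Omega|^{1/r}\omega(t)\le\varepsilon$ for $t\ge t_*$. If $\|u_0-\varphi_{\max}\|_r\le\varepsilon C^{-1-t_*}$, then $\|T(t)u_0-\varphi_{\max}\|_r\le\varepsilon$ for all $t\geq 0$: use (13) for $t\le t_*$ and the last display for $t\ge t_*$. The argument for $\varphi_{\min}$ is symmetric. $\blacksquare$

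## 6. Agreement with the earlier notions of solution

By Lemma 5 and (S2), our solutions are exactly the functions in $C([0,\infty);L^1)$ that are continuous on $\overline\Omega\times(0,\infty)$ and satisfy the variation of constants formula (8) between positive times, with $F=-f(u)$ and $G=g(u)$.

For $r\ge r_0$, the solutions considered in [4, 10] are of this kind. Their semigroup is therefore $T$, and their attractor is $\mathcal A$. The same notion of solution is used for the truncated problems in [13, Theorem 3.3]. It remains to identify the limits of the truncated solutions.

The truncations in [13] satisfy

$$
g_K\in C^1(\mathbb R),\qquad g_K'\le K,\qquad sg_K(s)\le sg(s),
$$

and on any bounded interval $g_K=g$ for all large $K$. We use only these properties.

The pair $(f,g_K)$ satisfies (H) with $L$ depending on $K$. So Theorem 1 gives a unique solution $v^K$ of the truncated problem with datum $u_0$. The pair also satisfies (12) with the same constants as $(f,g)$. Therefore $v^K$ obeys (2) with the same $M$ for all $K$.

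**Proposition 6.** *Let $u_0\in L^r$ with $1\le r<\infty$. As $K\to\infty$, $v^K\to T(\cdot)u_0$ in $C([0,b];L^r)$ and in $C([a,b];X)$, for all $0<a<b$ and all admissible $X$.*

*Proof.* Take $\psi\in L^\infty$ and let $z=T(\cdot)\psi$. By Step 3 of Section 4, $|z|\le R$ for some $R$. Let $K$ be so large that $g_K=g$ on $[-R,R]$. Then $g_K\le g$ on $[-R,\infty)$ and $g_K\ge g$ on $(-\infty,R]$. Consequently,

$$
\begin{aligned}
g_K(v^K)-g(z)&\le g(v^K)-g(z)&&\text{where }v^K>z,\\
g(z)-g_K(v^K)&\le g(z)-g(v^K)&&\text{where }v^K<z.
\end{aligned}
$$

Step 2 of Section 4 thus applies to $\pm(v^K-z)$ with unchanged constants. Combining this with (13) gives

$$
\limsup_{K\to\infty}\ \sup_{0\le t\le b}\|v^K(t)-T(t)u_0\|_r\le2C^{1+b}\|u_0-\psi\|_r.
$$

The right side can be made arbitrarily small, which proves convergence in $C([0,b];L^r)$.

By (2), for large $K$ the function $v^K(a/2+\cdot)$ solves the untruncated problem. Hence $v^K(t)$ and $T(t)u_0$ lie in $Y_{a/2}$ for $t\ge a$. By Lemma 5, the identity map from $Y_{a/2}$ with the $L^1$ metric into $X$ is uniformly continuous. This gives convergence in $C([a,b];X)$. $\blacksquare$

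Thus for each $u_0\in L^r$ there is exactly one solution in the sense of [13, Definition 3.15], namely $T(\cdot)u_0$, whichever truncations are used. With Theorem 2, this proves [13, Theorem 4.1] in full.
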